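\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Liouville-type theorems and radial reduction]{Liouville-type theorems and radial reduction for quasilinear elliptic equations with nonlinear gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\Delta_m u=f(u)|\nabla u|^p,\qquad 0\le p<m,
\]
on complete manifolds with nonnegative Ricci curvature, where $f$ is continuous and positive. First, for $p<m-1$ and under an integral condition on $f$ that covers all subcritical and critical powers, we show that a nonconstant solution forces the manifold to be Euclidean and the solution to be an explicit bubble. No bound on the solution is assumed. For $p\ge m-1$, a growth condition on $f$ at infinity makes every solution constant. Second, we give a necessary and sufficient condition for the Liouville property: a nonconstant solution exists on some such manifold if and only if a radial one exists in $\R^N$. This holds for bounded solutions and arbitrary $f\in C([0,\infty))$ when $p>0$, and for all solutions when $f$ behaves at infinity like a superlinear subcritical power.
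\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the existence of nonconstant positive solutions of
\begin{equation}\label{eq}
-\Delta_m u=f(u)|\nabla u|^p\quad\text{in }M,
\end{equation}
where $m>1$, $0\le p<m$ and $\Delta_mu=\dv(|\nabla u|^{m-2}\nabla u)$. Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $N\ge2$, with $\Ric\ge0$. The function $f$ is continuous and positive on $(0,\infty)$. A \emph{solution} is a positive $C^1$ function that satisfies \eqref{eq} weakly, with the convention $|\nabla u|^0=1$. The model problem is
\begin{equation}\label{power}
-\Delta_m u=u^q|\nabla u|^p .
\end{equation}
If $N\le m$, every solution is constant (Lemma \ref{l:min}), so the results below are stated for $1<m<N$. For $p<m-1$ we put
\[
\kappa=\frac1{N-m}\Big(N+\frac{p}{m-1-p}\Big),\qquad q_*=(m-p)\kappa-1 .
\]

We begin with the case $p=0$, where $q_*$ is the Sobolev exponent. In $\R^N$, nonexistence for $q<q_*$ is due to Gidas and Spruck \cite{GS} for $m=2$ and to Serrin and Zou \cite{SZ} in general. The critical solutions were classified without extra assumptions by Caffarelli, Gidas and Spruck \cite{CGS} for $m=2$, and recently by Zhang \cite{Z} for all $m$. On manifolds with $\Ric\ge0$, the subcritical power was settled by He, Sun and Wang \cite{HSW} and the critical power in the preprint \cite{Rig}. For general $f$ the usual hypothesis is that $t^{-q_*}f(t)$ is nonincreasing \cite{LZ,Z}. For the Laplacian in $\R^N$ it was relaxed to integral conditions by Quittner and Souplet \cite{QS} and by Jleli and Samet \cite{JS}.

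We turn to the case $p>0$. For $m=2$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} identified $q_*$ as the threshold for radial solutions of \eqref{power}, and proved the Liouville property in a smaller range. For general $m$, Chang, Hu and Zhang \cite[Theorem 1.1]{CHZ} proved it in $\R^N$ when
\[
0<p+q-m+1<\begin{cases}4(m-1)/N,& q\ge1,\\ (m-1)(q+1)^2/(qN),&0\le q<1.\end{cases}
\]
After further progress for $m=2$ by Ma and Wu \cite{MW} and by Lu \cite{Lu}, Wu, Yan and Zhu completed the Euclidean power case. In \cite{WYZ1} they treated $q<q_*$ as well as $m-1\le p<m$, and in \cite{WYZ2} they classified the solutions for $q=q_*$. For $p\ge m$ see \cite{B,WYZ1}. On manifolds, to our knowledge, only part of the range has been reached; see \cite{Lu,DSWZ}.

We allow a gradient term, a general nonlinearity and a curved space at the same time.

\begin{thm}\label{t1}
Let $0\le p<m-1$ and assume that
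\begin{equation}\label{H}
t^{-q_*}f(t)\le \kappa\,t^{-\kappa}\int_0^t s^{\kappa-1-q_*}f(s)\,ds\qquad\text{for all }t>0,
\end{equation}
where the integral may be infinite. If \eqref{eq} has a nonconstant solution $u$, then $M$ is isometric to $\R^N$,
\begin{equation}\label{bubble}
u(x)=\Big(A+B|x-x_0|^{\frac{m-p}{m-1-p}}\Big)^{-\frac{(N-m)(m-1-p)}{(m-1)(m-p)}}
\end{equation}
for some $A,B>0$ and $x_0\in\R^N$, and $f(t)=ct^{q_*}$ on $(0,\max u]$ for some $c>0$.
\end{thm}

\begin{thm}\label{t2}
Let $m-1\le p<m$ and let $u$ be a solution of \eqref{eq}. If $u$ is bounded, or if
\begin{equation}\label{H2}
\limsup_{t\to\infty}\frac{tf(t)}{\int_1^tf(s)\,ds}<\infty,
\end{equation}
then $u$ is constant.
\end{thm}

\begin{cor}\label{cor}
Let $0\le p<m$ and $q\in\R$. Equation \eqref{power} has a nonconstant solution on some $M$ if and only if $p<m-1$ and $q\ge q_*$. If $q=q_*$, then $M=\R^N$ and the solution has the form \eqref{bubble}.
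\end{cor}

\begin{rem}
$\mathrm{(i)}$ Condition \eqref{H} holds whenever $t^{-q_*}f(t)$ is nonincreasing. For $m=2$ and $p=0$ it is the condition of \cite{JS}.

$\mathrm{(ii)}$ For $C^1$ solutions, Theorems \ref{t1} and \ref{t2} therefore contain the Liouville and classification theorems quoted above from \cite{CHZ,WYZ1,WYZ2,Z,HSW,Rig,JS} in the range $p<m$. None of those theorems is used in the proofs.
\end{rem}

Condition \eqref{H} is only sufficient. The next result gives an exact criterion.

\begin{thm}\label{t3}
Let $0\le p<m-1$, and let $f$ be continuous on $[0,\infty)$.

$\mathrm{(i)}$ Let $p>0$. If \eqref{eq} has a bounded nonconstant solution on $M$, then it has a nonconstant radial solution in $\R^N$ with the same supremum.

$\mathrm{(ii)}$ Suppose that $t^{-q}f(t)\to c\in(0,\infty)$ as $t\to\infty$, where $m-1-p<q<q_*$. Then every solution of \eqref{eq} is bounded. If there is a nonconstant solution on $M$, then there is a nonconstant radial solution in $\R^N$.
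\end{thm}

\begin{rem}
$\mathrm{(i)}$ Since $\R^N$ is itself an admissible manifold, in both parts the Liouville property for all $M$ is equivalent to the Liouville property for one ordinary differential equation. As far as we know, part $\mathrm{(ii)}$ is new even for $-\Delta u=f(u)$ in $\R^N$.

$\mathrm{(ii)}$ We do not know whether boundedness can be dropped in Theorem \ref{t3}$\mathrm{(i)}$ for arbitrary $f$, or whether \eqref{H2} is needed for unbounded solutions.
\end{rem}

The proofs rest on two arguments.

First, Theorems \ref{t1} and \ref{t2} use a function $P$ of $u$ and $|\nabla u|$ that satisfies a maximum principle. For the critical power it is the function of \cite{WYZ2}. For $m=2$ and $p=0$ it is the function of \cite{JS}, which extends that of \cite{CFP}. For $p\ge m-1$ it is of Payne--Philippin type \cite{PP}. As in \cite{Z,WYZ2}, the decisive step is an estimate of Schoen type. We obtain it without blow-up limits, by showing that a superlevel set of $u$ has a bounded component around every point where $P$ is almost maximal (Lemma \ref{l:key}). The maximum principle then carries the value of $P$ from level to level without loss.

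Second, for Theorem \ref{t3} we compare $|\nabla u|$ with the gradient of a model solution at the same height, an idea found in \cite{Mo,Kr,AX}. We move the model through a continuous family of radial solutions that vanish at a finite radius, and show that the comparison is never lost.

Section 2 collects the basic estimates. Section 3 proves Theorems \ref{t1} and \ref{t2}. Section 4 proves Theorem \ref{t3} and Corollary \ref{cor}.

\section{Basic estimates}

We write
\[
\ell=m-p,\qquad a=\frac{N-m}{m-1},\qquad \nu=(a+1)\ell=\frac{\ell(N-1)}{m-1},
\]
and $\ell'=\ell/(\ell-1)$ when $\ell>1$. Besides the Laplacian and Bishop--Gromov comparison theorems, we use three standard consequences of $\Ric\ge0$. Their constants do not depend on $M$; see \cite{SC} and \cite[Chapters 4, 5 and 8]{BB}.

\smallskip
(F1) If $m<N$, $m^*=Nm/(N-m)$ and $\varphi\in W^{1,m}_0(B_r)$, then
\[
\Big(\fint_{B_r}|\varphi|^{m^*}\Big)^{m/m^*}\le C\fint_{B_r}\big(r^m|\nabla\varphi|^m+|\varphi|^m\big).
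\]

(F2) If $u>0$ and $\Delta_mu\le0$ in $M$, then $\fint_{B_r}u^s\le C(\inf_{B_r}u)^s$ for $0<s<N(m-1)/(N-m)$.

(F3) Let $\cA$ be measurable and symmetric with $A^{-1}\le\cA\le A$. If $w\ge0$ is continuous and $\dv(\cA\nabla w)\ge-A$ in $B_r(x)$ with $r\le1$, then $w(x)^2\le C(1+\fint_{B_r(x)}w^2)$, where $C=C(N,A)$.

\subsection{Minima on balls}

\begin{lem}\label{l:min}
Let $m>1$, let $u$ be a nonconstant solution of \eqref{eq}, let $x\in M$, and put $\mu(r)=\min_{\overline B_r(x)}u$. Then $N>m$ and $u$ does not attain its infimum; in particular $M$ is noncompact. Moreover $r|\mu'|\le a\mu$, and
\begin{equation}\label{mu}
\big(|\mu'|^\ell\big)'+\frac\nu r|\mu'|^\ell\ge\frac{\ell}{m-1}f(\mu)|\mu'|
\end{equation}
in the sense of measures on $(0,\infty)$. For a.e.\ $r$ with $\mu'(r)\ne0$ there is $z\in\partial B_r(x)$ with $u(z)=\mu(r)$ and $|\nabla u(z)|=|\mu'(r)|$.
\end{lem}

\begin{proof}
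The function $\mu$ is locally Lipschitz and nonincreasing. Let $\varphi\in C^2$ touch $\mu$ from below at $r>0$, with $\varphi'(r)<0$. Then $\mu>\mu(r)$ to the left of $r$, so $\mu(r)=u(z)$ for some $z\in\partial B_r(x)$. Let $x_\e$ be the point at distance $\e$ from $x$ on a minimizing geodesic to $z$. The function $\psi=\varphi(\e+\dist(x_\e,\cdot))$ is $C^2$ near $z$ and touches $u$ from below at $z$. Hence $|\nabla u(z)|=|\varphi'(r)|$. The right-hand side of \eqref{eq} is continuous, so the weak comparison principle gives $-\Delta_m\psi\ge f(u)|\nabla u|^p$ at $z$. Using the Laplacian comparison and letting $\e\to0$, we get
\begin{equation}\label{visc}
-r^{1-N}\big(r^{N-1}|\varphi'|^{m-2}\varphi'\big)'\ge f(\mu)|\varphi'|^p>0\quad\text{at }r.
\end{equation}

Introduce the variable $s$ with $ds/dr=r^{-a-1}$. The left side of \eqref{visc} vanishes on affine functions of $s$. If $\mu$ dipped below a chord in the variable $s$, that chord would have negative slope and a translate of it would touch $\mu$ from below. This contradicts \eqref{visc}. So $\mu$ is concave in $s$, that is, $r^{a+1}|\mu'|$ is nondecreasing.

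If $N\le m$, then $s\to\infty$ as $r\to\infty$, and positivity forces $\mu$ to be constant. Concavity also forces this if $u$ attains its infimum. As $x$ is arbitrary, $u$ would be constant in both cases. Thus $a>0$, and
\[
\mu(r)\ge r^{a+1}|\mu'(r)|\int_r^\infty t^{-a-1}\,dt=\frac{r|\mu'(r)|}{a}.
\]
Finally, $\mu$ is twice differentiable a.e. At such points with $\mu'\neq0$ we apply \eqref{visc} to quadratic polynomials. This gives the point $z$, and \eqref{mu} almost everywhere. Since $r^\nu|\mu'|^\ell$ is nondecreasing, the singular part of the left side of \eqref{mu} is nonnegative.
\end{proof}

From now on $u$ is a nonconstant solution. Set $b=u^{-1/a}$, $S=|\nabla b|$, and
\begin{gather*}
\phi(t)=\frac{\ell a^{1-\ell}}{m-1}\,t^{\nu-a-1}f(t^{-a}),\\
K(t)=\int_t^\infty\phi(s)\,ds=\frac{\ell a^{-\ell}}{m-1}\int_0^{t^{-a}}f(s)s^{-\nu/a}\,ds .
\end{gather*}
Then \eqref{eq} becomes
\begin{equation}\label{beq}
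\frac{\ell}{m-1}\Delta_mb=S^p\Big(\frac{\nu S^\ell}{b}+\phi(b)\Big)\ge0 .
\end{equation}
For a given center $x$ we write
\[
\beta(r)=\beta_x(r)=\max_{\overline B_r(x)}b,\qquad \sigma=\frac\beta r,\qquad \xi=\frac{\beta'}\sigma .
\]
Lemma \ref{l:min} gives $0\le\xi\le1$ and
\begin{equation}\label{beta}
\sigma'=-\frac{(1-\xi)\sigma}r\le0,\qquad
(\beta'^\ell)'\ge\phi(\beta)\beta'-\frac\nu r(1-\xi)\beta'^\ell .
\end{equation}
For $m=2$ and $p=0$, the following estimate is contained in \cite[Lemma 2.1]{JS}.

\begin{lem}\label{l:K}
If $\inf u=0$, then $K$ is finite and $K(\beta)\le(a+1)\sigma^\ell-\beta'^\ell$ for a.e.\ $r$. If $\ell>1$, then necessarily $\inf u=0$.
\end{lem}

\begin{proof}
Put $\Psi=(a+1)\sigma^\ell-\beta'^\ell\ge0$. Since $\beta'\le\sigma$, \eqref{beta} gives $\phi(\beta)\beta'\le-\Psi'$. Integrate from $r$ to $\infty$ and use $\beta\to\infty$. For the last claim, let $c=\inf u>0$ and apply the first claim to $u-c$ and $f(c+\cdot)$. We get $\int_0^1f(c+s)s^{-\nu/a}ds<\infty$, which is false because $\nu/a>\ell>1$.
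\end{proof}

The next lemma says that many well separated points at a low level slow down the growth of $b$. Put $\theta=\frac{N-m}{N(N-1)}$.

\begin{lem}\label{l:pack}
Let $r\ge1$, $b(x)\le1$, and $S\le A$ in $B_{2r}(x)\cap\{b\ge1\}$. If $B_r(x)\cap\{b\le2\}$ contains $n$ points at mutual distances at least $1$, then $\beta(2r)\le Crn^{-\theta}$, where $C=C(N,m,A)$.
\end{lem}

\begin{proof}
Let $\lambda=(2+A)^{-a}$ and $v=\min(u,\lambda)$. The balls of radius $1/2$ about the $n$ points are disjoint, and $v=\lambda$ on them. Each has volume at least $cr^{-N}|B_{2r}(x)|$. Take a cut-off function $\eta$ supported in $B_{2r}(x)$, with $\eta=1$ on $B_{3r/2}(x)$ and $|\nabla\eta|\le C/r$.

We have $|\nabla v|^{m-1}\le Cb^{1-N}$. Testing $-\Delta_mu\ge0$ with $(\lambda-u)_+\eta^m$ gives
\[
\int|\nabla v|^m\eta^m\le m\lambda\int|\nabla v|^{m-1}|\nabla\eta|\le\frac Cr\int_{B_{2r}}b^{1-N}.
\]
Also $b\le Cr$ in $B_{2r}(x)$, so $v^m\le Cb^{m-N}\le Cr^{m-1}b^{1-N}$ there. Apply (F1) to $v\eta$, and then (F2) with $s=(N-1)/a$:
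\[
(nr^{-N})^{\frac{N-m}N}\le Cr^{m-1}\fint_{B_{2r}}b^{1-N}\le Cr^{m-1}\beta(2r)^{1-N}.
\]
This is the assertion.
\end{proof}

\subsection{A differential identity}

Near a point where $\nabla u\ne0$ the equation is uniformly elliptic with a bounded right-hand side, so $u\in W^{2,2}_{\rm loc}(\{\nabla u\neq0\})$. No more regularity is needed.

\begin{lem}\label{l:id}
Let $v\in C^1\cap W^{2,2}_{\rm loc}$ on an open set where $S=|\nabla v|>0$. Put $e=\nabla v/S$ and $H=\dv e$, and let $T$ be the trace-free part of $\nabla e$ restricted to $e^\perp$. Let $G\in C^1$ and
\[
Z=S^\ell+G(v),\qquad Y=\frac{(m-1)\partial_eZ}{\ell S^\ell},\qquad \cA=\frac{\mathrm{Id}+(m-2)e\otimes e}{\ell S^\ell}.
\]
Suppose that $H=h(v,S)-Y$ with $h\in C^1$. Then, in the weak sense,
\begin{equation}\label{id}
\dv(\cA\nabla Z)=|T|^2+\Ric(e,e)+\cR+\cB\,\partial_eZ-\frac{N-2}{N-1}Y^2,
\end{equation}
where
\[
\cR=Sh_v-\frac{G'S^{2-\ell}}{\ell}h_S+\frac{h^2}{N-1},\qquad
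\cB=\frac{h_S}{\ell S^{\ell-1}}+\frac{(N-3)(m-1)h}{(N-1)\ell S^\ell}.
\]
\end{lem}

\begin{proof}
Every smooth vector field $X$ satisfies
\[
\dv(\nabla_XX-X\dv X)=\operatorname{tr}\big((\nabla X)^2\big)-(\dv X)^2+\Ric(X,X).
\]
By approximation this holds weakly for $X=e$, and $\operatorname{tr}((\nabla e)^2)=|T|^2+H^2/(N-1)$. The vector $\nabla_ee$ is the component of $\nabla Z/(\ell S^\ell)$ orthogonal to $e$. Hence $\cA\nabla Z=(\nabla_ee-He)+he$, and
\[
\dv(\cA\nabla Z)=|T|^2+\Ric(e,e)+\partial_e\big(h(v,S)\big)+\frac{H^2}{N-1}+H(h-H).
\]
Now insert $H=h-Y$ and $\partial_eS=(\partial_eZ-G'S)/(\ell S^{\ell-1})$.
\end{proof}

We record two consequences. First, if $S(t)=(\Lambda-G(t))^{1/\ell}$ for a constant $\Lambda$, then at $(t,S(t))$
\begin{equation}\label{ric}
\cR=S\,\frac{d}{dt}h(t,S(t))+\frac{h^2}{N-1}.
\end{equation}
Second, where $\cR\ge0$ we have locally $\dv(\cA\nabla Z)\ge-C|\nabla Z|-C|\nabla Z|^2$. Applying \cite[Theorem 8.19]{GT} to $e^{C'Z}$ with $C'$ large, we see that $Z$ is constant near any local maximum point in $\{S>0\}$. We call this the strong maximum principle.

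\subsection{Two local lemmas}

\begin{lem}\label{l:gap}
For $A\ge1$ and $0<\vartheta\le1$ there exist $\delta,L>0$, depending only on $N,m,A,\vartheta$, with the following property. Let $v\in C^1(B_L(x))$ with $\Delta_mv\ge0$, and let $D\ge0$ be continuous on $B_L(x)$. Assume that

$\mathrm{(a)}$ $v(x)\ge1/A$, $|\nabla v|\le A$ in $\{v>0\}$, and $v\le Ar^{1-\vartheta}$ in $B_r(x)$ for $1\le r\le L$;

$\mathrm{(b)}$ in $\{v>0,\ D<1/A\}$ we have $|\nabla v|\ge1/A$, $D\in W^{1,2}_{\rm loc}$ and
\[
\dv(\cA\nabla D)\le A\big(D+|\nabla D|+|\nabla D|^2\big)
\]
for some symmetric $\cA$ with $A^{-1}\le\cA\le A$.

\noindent Then $D(x)>\delta$.
\end{lem}

\begin{proof}
Suppose that $D(x)\le\delta$. Put
\[
\tau=\frac1{2A^2},\qquad \Upsilon=\log\frac\tau\delta,\qquad w=\Big(\log\frac{\tau}{D+\delta}\Big)_+ .
\]
For small $\delta$ we have $0\le w\le\Upsilon$ and $w(x)\ge\Upsilon-\log2$. In $\{v>0,\ w>0\}$, (b) gives
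\begin{equation}\label{w}
\dv(\cA\nabla w)\ge\Big(\frac1A-A\tau\Big)|\nabla w|^2-A|\nabla w|-A\ge\frac{|\nabla w|^2}{4A}-C .
\end{equation}
Set $\cA=\mathrm{Id}$ where $w=0$. Multiplying test functions by $\min(w/\e,1)$ and letting $\e\to0$, we see that the outer inequality in \eqref{w} holds throughout $\{v>0\}$.

Let $V=\{v>1/(2A)\}$ and $J(r)=\int_{V\cap B_r(x)}w^2$. By (a), $B_\tau(x)\subset V$. So (F3) gives $J(1)\ge c\Upsilon^2|B_1|$ when $\Upsilon$ is large.

Let $1\le r\le L/4$. Test \eqref{w} with $\zeta^2$, where $\zeta$ is a cut-off function for $B_{3r}(x)$ times a cut-off function of $v$. This gives
\[
\int_{V\cap B_{2r}}|\nabla w|^2\le C|B_{3r}|\le Cr^N|B_1| .
\]
Next test $\Delta_mv\ge0$ with $(v-\frac1{2A})_+w^2\eta^2$, where $\eta$ is supported in $B_{2r}(x)$, equals $1$ on $B_r(x)$, and has $|\nabla\eta|\le2/r$. Since $1/A\le|\nabla v|\le A$ on $V\cap\{w>0\}$, Young's inequality yields
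\[
\int_Vw^2\eta^2\le Cr^{2-2\vartheta}\int_V\big(\eta^2|\nabla w|^2+w^2|\nabla\eta|^2\big).
\]
Therefore $J(r)\le Cr^{-2\vartheta}J(2r)+Cr^{N+2}|B_1|$. Fix $r_0\ge1$ with $Cr_0^{-2\vartheta}\le2^{-N-1}$. Iterate $j$ times from $r_0$ and use $J(r)\le\Upsilon^2r^N|B_1|$:
\[
c\Upsilon^2\le2^{-j}r_0^N\Upsilon^2+C_j .
\]
Choose $j$ with $2^{-j}r_0^N\le c/2$, then $L=2^{j+2}r_0$. For small $\delta$ we reach a contradiction.
\end{proof}

The second lemma is the usual point selection argument; compare \cite{PQS}.

\begin{lem}\label{l:sel}
Let $Q\ge0$ be continuous on $\overline B_R(x)$, with $Q(x)>0$, and let $0<\tau<1$. There is a ball $B_\varrho(y)\subset B_R(x)$ such that
\[
Q(y)\ge Q(x),\qquad \varrho\,Q(y)\ge\tau RQ(x),\qquad Q\le\frac{Q(y)}{1-\tau}\ \text{ in }B_\varrho(y).
\]
\end{lem}

\begin{proof}
Let $y$ maximize $(R-\dist(x,\cdot))Q$, and take $\varrho=\tau(R-\dist(x,y))$.
\end{proof}

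\section{Liouville-type theorems}

\subsection{The auxiliary function}

Let $u$ be a nonconstant solution. \emph{Case I} refers to the hypotheses of Theorem \ref{t1}, so $\ell>1$. \emph{Case II} refers to those of Theorem \ref{t2}, so $0<\ell\le1$.

In Case I, $\inf u=0$ by Lemma \ref{l:K}. In Case II, if $u$ is bounded we redefine $f$ to be constant above $\sup u$, so that \eqref{H2} holds. We then replace $u$ by $u-\inf u$ and translate $f$ accordingly, which preserves \eqref{H2}. Thus in both cases $\inf u=0$, $K$ is finite, and $K(t)\to0$ as $t\to\infty$.

For $E,G\in C^1$ related by
\begin{equation}\label{EG}
tG'=\nu E-t\phi,
\end{equation}
we put
\[
P=S^\ell+G(b).
\]
Since $\Delta_mb=S^{m-1}H+(m-1)S^{m-2}\partial_eS$, equation \eqref{beq} shows that Lemma \ref{l:id} applies to $v=b$ and $Z=P$, with
\begin{gather}
h=(N-1)\frac{S+ES^{1-\ell}}b,\notag\\
\cR=\frac{N-1}{b^2}\Big[S^{2-\ell}\Big(bE'+E-\frac{bG'}\ell\Big)+S^{2-2\ell}E\Big(E+\frac{\ell-1}\ell bG'\Big)\Big].\label{R}
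\end{gather}

In Case II we take $E=0$ and $G=K$. Then $\cR\ge0$ and $P>0$. By \eqref{H2} and continuity, for each $\Lambda_0>0$ there is $C_0$ such that
\begin{equation}\label{II}
t\phi(t)\le C_0K(t)\quad\text{whenever }K(t)\ge\Lambda_0/2 .
\end{equation}

In Case I we take
\[
E(t)=\frac{t^a}\ell\int_t^\infty\phi(s)s^{-a}\,ds,\qquad I(t)=\int_t^\infty\frac{E(s)}s\,ds,\qquad G=\ell(E-I).
\]
Then $0<\ell E\le K$ and $tE'=aE-t\phi/\ell$. Hence $K=\ell E+a\ell I$, and \eqref{EG} holds. We have $\kappa=1+\ell'/a$ and $\kappa-1-q_*=1-\nu/a$, so the substitution $s\mapsto s^{-a}$ turns \eqref{H} into
\begin{equation}\label{Th}
\Theta:=(\nu+\ell')E-t\phi=\ell\,(tE'+\ell'E)\ge0 .
\end{equation}
The first bracket in \eqref{R} vanishes and the second equals $\Theta/\ell'$. Thus
\begin{equation}\label{RI}
\cR=\frac{(N-1)E\,\Theta}{\ell'b^2S^{2\ell-2}}\ge0 .
\end{equation}
By \eqref{Th}, $t^{\ell'}E$ is nondecreasing, so $I\ge E/\ell'$. Consequently
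\begin{equation}\label{I}
-\frac Ka\le G\le E\le\frac K\ell,\qquad K\le\ell(a+\ell')I,\qquad t\phi+t|G'|\le CK .
\end{equation}

We shall use the following scaling. Given $\alpha,\lambda>0$, replace $b$ by $b/\alpha$ and multiply distances by $\lambda^{1/\ell}/\alpha$. Then $S^\ell$ and $P$ are divided by $\lambda$, and $K(t)$ becomes $K(\alpha t)/\lambda$, and likewise for $E$, $I$, $G$. All the relations above are preserved.

For a given center $x$, put $\Pi=\beta'^\ell+G(\beta)$. By Lemma \ref{l:min}, $P\le\Lambda$ in $B_R(x)$ implies $\Pi\le\Lambda$ a.e.\ in $(0,R)$.

In Case I the function $G$ may be negative. The next lemma compensates for this.

\begin{lem}\label{l:pos}
Assume Case I.

$\mathrm{(i)}$ Let $R>1$, $\Lambda\ge0$ and $P\le\Lambda$ in $B_R(x)$. Suppose that $\Lambda\beta(R)\le c_x:=\frac\ell2b(x)I(b(x))$. Then
\[
\sigma(R)\ge\sigma(1)e^{-C_x\sqrt{\log R}},\qquad\text{where } C_x^2=1+\beta(1)^{\ell+1}/c_x .
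\]

$\mathrm{(ii)}$ We have $\sup_MP>0$.
\end{lem}

\begin{proof}
Put $W=\sigma^\ell-\ell I(\beta)$ and $\omega(\xi)=\xi^{\ell+1}-(\ell+1)\xi+\ell$. Since $\ell\ge1$, we have $\omega(\xi)\ge(1-\xi)^2$ on $[0,1]$. By \eqref{beta} and Lemma \ref{l:K},
\[
(\beta^{-a}W)'=\frac{\beta^{-a}}r\Big[\xi\big(K(\beta)-a\sigma^\ell\big)-\ell(1-\xi)\sigma^\ell\Big]\le-\frac{\beta^{-a}\sigma^\ell}r\,\omega(\xi)\le0 .
\]
As $\beta^{-a}W\to0$ at infinity, $W\ge0$. Since $(\ell tI)'=-G$, we also have
\begin{equation}\label{bW}
(\beta W)'=\beta'\Pi-\frac{\beta\sigma^\ell}r\,\omega(\xi).
\end{equation}

(i) Integrating \eqref{bW} and using $W\ge0$, we obtain
\begin{equation}\label{int}
\int_1^R\beta\sigma^\ell(1-\xi)^2\,\frac{dr}r\le\beta(1)^{\ell+1}+c_x .
\end{equation}
On $[b(x),\beta(R)]$ we have $G\le\Lambda$. Hence $\beta\sigma^\ell\ge\ell\beta I(\beta)\ge2c_x-\Lambda\beta\ge c_x$ for $r\le R$. The claim follows from \eqref{int}, the identity $\log(\sigma(1)/\sigma(R))=\int_1^R(1-\xi)\,dr/r$, and the Cauchy--Schwarz inequality.

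(ii) Suppose that $P\le0$. Then (i) applies with $\Lambda=0$ and every $R$, so $\beta\sigma^\ell=r\sigma^{\ell+1}\ge cr^{1/2}$ for $r\ge1$. Now \eqref{int} and the Cauchy--Schwarz inequality give $\int_1^\infty(1-\xi)\,dr/r<\infty$. Thus $\sigma$ has a positive limit, and $\beta W\to\infty$. But $\beta W$ is nonincreasing by \eqref{bW}.
\end{proof}

Identity \eqref{id} degenerates where $S$ is small. There we use the following substitute.

\begin{lem}\label{l:core}
Assume Case I. Let $\Lambda>0$ and $P\le\Lambda$ in $B_R(x)$. Let $0\le r_0<R$ and $t_0=\beta(r_0)$. Suppose that $K(t_0)\le A\Lambda$ and $G(t_0)\ge(1-\e)\Lambda$, with $0<\e\le1/2$. Then
\[
\Pi(r)\ge\Lambda\Big[1-C\e^{1/(2\ell')}\big(\beta(r)/t_0\big)^\nu\Big]\quad\text{for a.e. }r\in(r_0,R),
\]
where $C=C(N,m,p,A)$.
\end{lem}

\begin{proof}
By scaling, $\Lambda=t_0=1$. On $[1,\beta(R)]$ put
\[
y=1+\e-G\ge\e,\qquad \rho(t)=\frac{t\,y^{1/\ell'}}{y+E}.
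\]
By \eqref{I}, the functions $y$, $E$ and $|G'|$ are bounded by $C$ there. We have $h(t,y^{1/\ell})=(N-1)/\rho$, so \eqref{ric} and $\cR\ge0$ give $y^{1/\ell}\rho'\le1$. Since $0\le\beta'\le y(\beta)^{1/\ell}$, it follows that $\rho(\beta(r))\le\rho(1)+r$. Also $E(1)\ge G(1)\ge1/2$, so $\rho(1)\le C\e^{1/\ell'}$.

Let $D=y(\beta)-\beta'^\ell=1+\e-\Pi$. By \eqref{beta} and \eqref{EG},
\[
D'\le\nu\beta'\Big(\frac{\beta'^{\ell-1}}r-\frac{\beta'^\ell+E}\beta\Big).
\]
Here $\beta'^{\ell-1}\le y^{1/\ell'}=\rho\,(y+E)/\beta$. Therefore
\[
D'\le\nu\frac{\beta'}\beta\Big(D+\frac{C\e^{1/\ell'}}r\Big).
\]
Put $\tau=\e^{1/(2\ell')}$. On $(r_0,r_0+\tau]$ we have $D\le y(\beta)\le C\tau$. For $r\ge r_0+\tau$, the function $(D+C\tau)\beta^{-\nu}$ is nonincreasing. Hence $D\le C\tau\beta^\nu$.
\end{proof}

\begin{lem}\label{l:max}
In Case II, no set $\{b<t\}$ has a bounded component. In Case I, if $\Omega$ is a bounded component of $\{b<t\}$ and $\max_{\overline\Omega}P>0$, then this maximum is attained on $\partial\Omega$.
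\end{lem}

\begin{proof}
In Case II, we have $-\Delta_mu\le C|\nabla u|^{m-1}$ in a bounded component $\Omega$. Let $t^{-a}<k<k_1:=\max_\Omega u$, and test with $v=(u-k)_+$ in $\Omega$. The H\"older and Sobolev inequalities give
\[
\int|\nabla v|^m\le C\int v|\nabla v|^{m-1}\le C\,\big|\Omega\cap\{k<u<k_1\}\big|^{1/N}\int|\nabla v|^m .
\]
This is impossible as $k\uparrow k_1$.

In Case I, let $\Lambda$ be the maximum. Suppose that $\Sigma=\overline\Omega\cap\{P=\Lambda\}$ does not meet $\partial\Omega$. A nonempty compact set is not open in $M$. So by the strong maximum principle $\Sigma$ contains a point $x$ with $S(x)=0$, that is, $G(b(x))=\Lambda$. Let $R=\dist(x,\partial\Omega)$. Lemma \ref{l:core} with $r_0=0$ and $\e\to0$ gives $\Pi=\Lambda$ a.e.\ in $(0,R)$. Since $\beta(r)<t=\beta(R)$ for $r<R$, the set $\{\beta'>0\}$ has positive measure in every interval $(r,R)$. The corresponding points $z$ of Lemma \ref{l:min} lie in $\Sigma$ and accumulate on $\partial\Omega$. This is a contradiction.
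\end{proof}

\subsection{A gradient estimate}

Fix $\Lambda_0$ with $0<\Lambda_0<\sup P$. In this subsection constants depend only on $N,m,p$ and, in Case II, on the constant $C_0$ of \eqref{II}.

\begin{lem}\label{l:key}
There exist $\delta\in(0,1)$ and $L>0$ with the following property. Let $\Lambda\ge\Lambda_0$, $x\in M$ and $r_x=b(x)\Lambda^{-1/\ell}$. If
\[
P\le\Lambda\ \text{ in }B_{Lr_x}(x),\qquad P(x)\ge(1-\delta)\Lambda,
\]
then the component $\Omega$ of $\{b<2b(x)\}$ containing $x$ lies in $B_{Lr_x/2}(x)$.
\end{lem}

\begin{proof}
Scale so that $b(x)=1$ and $\Lambda+K(1)=1$. Then $r_x\ge1$. Suppose that $\Omega\not\subset B_{L/2}(x)$. The constants in Steps 1--3 do not depend on $L$, which is taken larger than four times all the radii chosen there.

\textbf{Step 1.} \emph{Sublinear growth.}
We have $S^\ell\le\Lambda-G(b)$ in $B_L(x)$. In Case I, \eqref{I} gives $K(1/2)\le C$; in Case II, $G>0$. Thus in both cases
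\begin{equation}\label{Lip}
S\le C\quad\text{in }B_L(x)\cap\{b\ge1/2\}.
\end{equation}
Since $\Omega$ is connected, it contains points at each distance $0,1,2,\dots$ from $x$, up to $L/2$. Lemmas \ref{l:pack} and \ref{l:K} give
\begin{equation}\label{sub}
\beta(r)\le Cr^{1-\theta},\qquad K(\beta(r))\le Cr^{-\theta\ell}\qquad\text{for }1\le r\le L/4 .
\end{equation}

\textbf{Step 2.} \emph{We have $\Lambda\ge c>0$.}
In Case II, $K(1)\le P(x)\le\Lambda$, so $\Lambda\ge1/2$. In Case I, suppose that $\Lambda\le1/2$. By \eqref{I}, the number $c_x$ of Lemma \ref{l:pos} is bounded below. By \eqref{sub}, $C_x$ is bounded above. Also $\sigma(1)\ge1$. So there is a fixed radius $R_0$ for which the conclusion of Lemma \ref{l:pos}(i) contradicts $\sigma(R_0)\le CR_0^{-\theta}$. Hence $\Lambda>c_x/\beta(R_0)\ge c$.

\textbf{Step 3.} \emph{There is $\e>0$ such that $G\le(1-\e)\Lambda$ on $[1,\beta(L/4)]$.}
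By \eqref{sub} and Step 2, there is a fixed $r_1\ge1$ with
\[
G(\beta(r))\le K(\beta(r))\le\Lambda/2\quad\text{for }r_1\le r\le L/4 .
\]
Suppose that $G(\beta(r_0))>(1-\e)\Lambda$ for some $r_0<r_1$.

In Case I, let $r_2>r_1$ be fixed. If $\e$ is small in terms of $r_2$, Lemma \ref{l:core} gives $\Pi\ge3\Lambda/4$ on $(r_1,r_2)$. Thus $\beta'^\ell\ge\Lambda/4$ there, and $\beta(r_2)\ge c(r_2-r_1)$. For large $r_2$ this contradicts \eqref{sub}.

In Case II, put $y(r)=\Lambda-K(\beta(r))\in[0,1]$. Then $\beta'\le y^{1/\ell}\le y$. By \eqref{II}, $y'\le C_0y$ as long as $y\le\Lambda/2$. For small $\e$ we get $y(r_1)\le\e\Lambda e^{C_0r_1}<\Lambda/2$, contrary to the choice of $r_1$.

\textbf{Step 4.} \emph{Conclusion.}
By \eqref{I} in Case I and \eqref{II} in Case II, there is a fixed $t_1\in(1/2,1)$ such that $G\le(1-\e/2)\Lambda$ on $[t_1,\beta(L/4)]$. Put $v=b-t_1$ and $D=\Lambda-P\ge0$ in $B_{L/4}(x)$. Where $v>0$ and $D<\e\Lambda/4$, we have
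\[
\e\Lambda/4\le S^\ell\le C,\qquad b\ge1/2,\qquad 0\le E\le C .
\]
On this set $\cA$ is uniformly elliptic, $\cB$ is bounded and $\cR\ge0$. So \eqref{id} gives hypothesis (b) of Lemma \ref{l:gap}. Hypothesis (a) follows from \eqref{Lip} and \eqref{sub}. For large $L$ that lemma bounds $D(x)$ below by a fixed positive number. This contradicts $D(x)\le\delta$ for small $\delta$.
\end{proof}

\begin{prop}\label{p:S}
If $P(x)\ge\Lambda_0$, then
\begin{equation}\label{Sch}
P(x)^{1/\ell}\le C\,\frac{\beta_x(R)}R\qquad\text{for all }R>0 .
\end{equation}
In particular, $\sup_MP<\infty$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:sel} to $Q=P_+^{1/\ell}$, with $(1-\tau)^\ell=1-\delta$. Put $\Lambda=P(y)/(1-\delta)$, so that $P\le\Lambda$ in $B_\varrho(y)$. It suffices to show that $\sup_{B_\varrho(y)}b\ge\varrho\Lambda^{1/\ell}/(2L)$. After scaling we may assume $\Lambda=1$. Suppose that $b<\varrho/(2L)$ in $B_\varrho(y)$.

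Starting from $y_0=y$, we construct points $y_j\in B_\varrho(y)$ with
\[
b(y_j)=2^jb(y),\qquad P(y_j)\ge1-\delta,\qquad \dist(y_j,y)\le L\big(b(y_j)-b(y)\big).
\]
Given $y_j$, we have $B_{Lb(y_j)}(y_j)\subset B_\varrho(y)$. By Lemma \ref{l:key}, the component of $\{b<2b(y_j)\}$ containing $y_j$ lies in $B_{Lb(y_j)/2}(y_j)$. In Case II this already contradicts Lemma \ref{l:max}. In Case I that lemma provides a boundary point $y_{j+1}$ with $P(y_{j+1})\ge P(y_j)$, and $y_{j+1}$ has the required properties. Then $b(y_j)\to\infty$, a contradiction. This proves \eqref{Sch}.

Fix $o\in M$. Since $\beta_x(R)\le\beta_o(R+\dist(o,x))$ and $\beta_o(r)/r$ is nonincreasing, letting $R\to\infty$ in \eqref{Sch} gives $P(x)^{1/\ell}\le C\beta_o(1)$.
\end{proof}

\subsection{The case $m-1\le p<m$}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $u$ is not constant. By Proposition \ref{p:S}, $\Lambda=\sup P$ is finite. Choose $x$ with $P(x)\ge(1-\delta)\Lambda$. Lemma \ref{l:key} produces a bounded component of $\{b<2b(x)\}$, which contradicts Lemma \ref{l:max}.
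\end{proof}

\subsection{The case $p<m-1$}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l:pos} and Proposition \ref{p:S}, we may scale so that $\sup P=1$.

\textbf{Step 1.} \emph{The function $b$ is proper.}
Fix $x$ with $P(x)\ge\Lambda_0$. By \eqref{Sch}, $\beta_x(r)\ge cr$ for all $r$. Let $t\ge b(x)$. On $\{b\ge t\}$ we have $S^\ell\le1+K(t)/a$. Apply Lemma \ref{l:pack} to $b/t$. It bounds the number of points of $B_r(x)\cap\{b\le2t\}$ at mutual distances at least $1$, independently of $r$. So $\{b\le2t\}$ is compact.

\textbf{Step 2.} \emph{The supremum of $P$ is attained.}
Let $\tau>0$ be small, and choose $t_0>\min b$ with $K(t_0)\le\tau$. Suppose that $P_0:=\max_{\{b\le t_0\}}P<1$. For $\eta>0$ put
\[
Z=P-\eta\log(b/t_0)\quad\text{on }\{b\ge t_0\}.
\]
By Step 1, $Z$ attains its maximum at some point $y$. For small $\eta$ this maximum exceeds $\max(P_0,3/4)$. Hence $b(y)>t_0$, and $S^\ell\ge1/2$ near $y$.

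The function $Z$ corresponds to the pair $E-\eta/\nu$, $G-\eta\log(t/t_0)$, which satisfies \eqref{EG}. For this pair, the square bracket in \eqref{R} equals $S^{2-2\ell}$ times
\[
\frac{a\eta}\nu S^\ell+\Big(E-\frac\eta\nu\Big)\Big(\frac\Theta{\ell'}-\frac\eta\nu-\frac\eta{\ell'}\Big)\ge\eta\Big(\frac a\nu S^\ell-CE\Big).
\]
Since $E\le\tau$, this is positive near $y$ if $\tau$ was chosen small. By the strong maximum principle, $Z$ is constant near $y$. Then \eqref{id} gives $0\ge\cR>0$, a contradiction. So $P_0=1$.

\textbf{Step 3.} \emph{Rigidity.}
There is a point with $P=1$ and $S>0$. Indeed, suppose that $P(x)=1$ and $S(x)=0$. Then Lemma \ref{l:core} gives $\Pi=1$ a.e. As $\beta$ is not constant, Lemma \ref{l:min} provides the desired point.

Let $\mathcal U$ be the component of $\{S>0\}$ containing this point. By the strong maximum principle, $P\equiv1$ on $\mathcal U$. By \eqref{id} and \eqref{RI}, we have $T=0$ and $\cR=0$ in $\mathcal U$, and $\Theta=0$ on the interval $b(\mathcal U)$. Put
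\[
w=\frac{bS^{\ell-1}}{S^\ell+E(b)} .
\]
This function is continuous, positive in $\mathcal U$ and zero on $\partial\mathcal U$. In $\mathcal U$, both $S$ and $w$ are functions of $b$. So $\nabla_ee=0$ and $H=h=(N-1)/w$, and \eqref{ric} with $\cR=0$ gives $\nabla w=e$. Together with $T=0$, this yields
\[
\nabla^2(w^2/2)=g\quad\text{in }\mathcal U .
\]
In particular $w$ is smooth in $\mathcal U$.

Consider the flow of $-\nabla(w^2/2)$. In time $s$ it multiplies $w$ by $e^{-s}$, so it stays in $\mathcal U$ for all $s\ge0$. It also multiplies the length of every curve in $\mathcal U$ by $e^{-s}$. The trajectory from a point $z$ has length $w(z)$. As $\mathcal U$ is connected, all trajectories converge to one point $o\in\partial\mathcal U$, and $\dist(o,\cdot)\le w$ in $\mathcal U$.

It follows that $\partial\mathcal U=\{o\}$. Since $M\setminus\{o\}$ is connected, $\mathcal U=M\setminus\{o\}$. As $|\nabla w|=1$, we get $w=\dist(o,\cdot)$. From $\Delta w^2=2N$, the balls about $o$ have Euclidean volume. By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\R^N$.

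Finally, $\Theta=0$ means that $E=c_1t^{-\ell'}$ and $t\phi=(\nu+\ell')E$ for $t>b(o)$. The second relation says that $f(t)=ct^{q_*}$ on $(0,\max u]$. It also gives $I=E/\ell'$, so $G=E$ and $S^\ell+E=1$. Thus $w^{\ell'}=b^{\ell'}S^\ell=b^{\ell'}-c_1$. Undoing the scaling, we obtain \eqref{bubble}.
\end{proof}

\section{Reduction to radial solutions}

In this section $\ell>1$ and $f$ is continuous on $[0,\infty)$. We put
\[
n=(a+1)(\ell-1),\qquad F(t)=\frac\ell{m-1}\int_0^tf(s)\,ds .
\]

\subsection{Radial solutions}

A strictly decreasing radial solution of \eqref{eq} in $\R^N\setminus B_\rho$, with $U(\rho)=\lambda$ and $|U'(\rho)|^\ell=\eta$, is characterized by
\begin{equation}\label{rad}
r^n|U'|^{\ell-1}=\rho^n\eta^{1/\ell'}+\frac{\ell-1}{m-1}\int_\rho^rs^nf(U(s))\,ds .
\end{equation}
We call $(\lambda,\eta,\rho)$ its data, and continue $U$ as long as it is positive. If $\eta=0$, $\rho\ge0$ and $U>0$ on $[\rho,\infty)$, we call $U$ a \emph{ground state with data} $(\lambda,\rho)$. Extended by $\lambda$ to $B_\rho$, a ground state is a solution of \eqref{eq} in $\R^N$, provided that $p>0$ or $\rho=0$.

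By \eqref{rad}, $U$ takes every value in $(0,\lambda]$. As functions of $t=U$, the quantities $y=|U'|^\ell$ and $k=1/r$ satisfy
\begin{equation}\label{sys}
y'=\nu ky^{1/\ell'}-F',\qquad k'=k^2y^{-1/\ell},\qquad y(\lambda)=\eta,\quad k(\lambda)=1/\rho .
\end{equation}
In particular $y(t)\le\eta+F(\lambda)-F(t)$. We also allow $\rho=\infty$, in which case $k\equiv0$.

The function $r^{a+1}|U'|$ is increasing. So if $U$ vanishes at a finite radius, then $y(0)>0$. If it does not, then $r|U'|\le aU$ and $y(0)=0$. For $\eta>0$ and $0<\rho\le\infty$, the solution of \eqref{sys} is unique. If moreover $y(0)>0$, it depends continuously on the data and on $f$, uniformly up to $t=0$.

Below, $f_j\to f$ means locally uniform convergence on $[0,\infty)$ of continuous functions that are positive on $(0,\infty)$, the limit included.

\begin{lem}\label{l:ode}
Let $f_j\to f$. Let $U_j$ be radial solutions for $f_j$ whose data converge to $(\lambda,0,\rho)$, where $\lambda>0$ and $0\le\rho\le\infty$. If $y_j(0)\to0$, then $\rho<\infty$ and $f$ has a ground state with data $(\lambda,\rho)$.
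\end{lem}

\begin{proof}
By \eqref{sys}, $y_j(0)\ge F_j(\lambda_j)-C/\rho_j$. Hence $\rho<\infty$. Extend $U_j$ by $\lambda_j$ to the left and by $0$ beyond its first zero. These functions are uniformly Lipschitz, so a subsequence converges locally uniformly. The limit $U$ satisfies \eqref{rad} with $\eta=0$ as long as it is positive.

Suppose that $U$ has a first zero $R$, and fix $r_*\in(\rho,R)$. By \eqref{rad}, $|U_j'|\ge c>0$ on $[r_*,R+1]\cap\{U_j>0\}$ for large $j$. Since $U_j(R)\to0$, $U_j$ vanishes before $R+1$. Then $y_j(0)\ge c^\ell$, a contradiction.
\end{proof}

The following is the classical Pohozaev argument.

\begin{lem}\label{l:poh}
Let $f(t)=ct^q$ with $c>0$ and $q>\ell-1$. If $q<q_*$, there is no ground state. If $q\ge q_*$, there is a ground state with data $(1,0)$.
\end{lem}

\begin{proof}
Let $U$ solve \eqref{rad} with $\eta=0$; local solutions exist by Schauder's fixed point theorem. Put $c'=c(\ell-1)/(m-1)$ and
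\[
Q(r)=r^{n+1}\Big(\frac{|U'|^\ell}{\ell'}+\frac{c'U^{q+1}}{q+1}\Big)-\frac{n+1-\ell}\ell\,r^nU|U'|^{\ell-1}.
\]
Since $q_*+1=(n+1)\ell/(n+1-\ell)$, differentiation gives
\[
Q'=c'(n+1)\Big(\frac1{q+1}-\frac1{q_*+1}\Big)r^nU^{q+1}.
\]
If $q\ge q_*$ and $\rho=0$, then $Q\le0$. At a first zero of $U$ we would have $Q>0$, so $U$ stays positive.

If $q<q_*$, then $Q$ increases strictly from $Q(\rho)\ge0$. For a ground state, $r|U'|\le aU$ and \eqref{rad} give $U^{q+1-\ell}\le Cr^{-\ell}$ for large $r$. Thus $|Q|\le Cr^{n+1-\ell}U^\ell\to0$, a contradiction.
\end{proof}

\subsection{Comparison with radial solutions}

\begin{prop}\label{p:rad}
Let $f_j\to f$. Let $u_j$ be a nonconstant solution of \eqref{eq} with nonlinearity $f_j$, on an $N$-dimensional manifold $M_j$ as in Section 1. Suppose that $u_j\le\lambda$ in $B_j(x_j)$ and that $u_j(x_j)\to\lambda>0$. Then, for every $\lambda_1\ge\lambda$, $f$ has a ground state with data in
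\[
\big([\lambda,\lambda_1]\times\{0\}\big)\cup\big(\{\lambda_1\}\times[0,\infty)\big).
\]
\end{prop}

\begin{proof}
Suppose not. Put $v=\lambda+1-u_j$ and $S=|\nabla u_j|$. Then $\Delta_mv\ge0$, and $1\le v\le\lambda+1$ in $B_j(x_j)$. Let $(y_j,k_j)$ be a solution of \eqref{sys} for $f_j$, and let $Z=S^\ell-y_j(u_j)$. By \eqref{eq} and \eqref{sys}, Lemma \ref{l:id} applies to $v$ and $Z$, with
\[
h=(N-1)\,k_j\,(y_j/S^\ell)^{1/\ell'} .
\]
By \eqref{ric} and \eqref{sys}, $\cR=0$ when $S^\ell=y_j$. Hence
\begin{equation}\label{RZ}
|\cR|\le C|Z|,\qquad|\cB|\le C,
\end{equation}
as long as $y_j$ and $S$ stay in a compact subset of $(0,\infty)$ and $k_j$ and $f_j$ are bounded. If $k_j\equiv0$, then $\cR=\cB=0$.

\textbf{Step 1.} \emph{There is $\eta_0\ge1$, independent of $j$, such that $Z_0:=S^\ell+F_j(u_j)\le\eta_0$ in $B_{j-1}(x_j)$.}

Let $x\in B_{j-1}(x_j)$ with $Z_0(x)$ large. Apply Lemma \ref{l:sel} with $Q=Z_0^{1/\ell}$, $R=1$ and $(1-\tau)^\ell=1-\delta$, and call the resulting ball $B_\varrho(z)$. Put $\Lambda=Z_0(z)/(1-\delta)$ and $D=1-Z_0/\Lambda$, and multiply distances by $\Lambda^{1/\ell}$. In the new metric the ball has radius at least $\tau Z_0(x)^{1/\ell}$. On it $D\ge0$ and $|\nabla v|\le1$. Where $D<1/4$ we have $|\nabla v|^\ell\ge1/2$, since $F_j(\lambda)\le\Lambda/4$.

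Identity \eqref{id} holds for $Z_0/\Lambda$ with $h=0$. So Lemma \ref{l:gap} applies with $\vartheta=1$ and $A=A(N,m,p,\lambda)$. Take $\delta$ from that lemma. Since $D(z)=\delta$, we must have $\tau Z_0(x)^{1/\ell}<L$. This proves the claim.

\textbf{Step 2.} \emph{A path of comparison functions.}
For small $\e>0$, consider the path $\Gamma_\e$ of data made of three segments,
\[
(\lambda_1,\eta_0,\infty)\longrightarrow(\lambda_1,\e,\infty)\longrightarrow(\lambda_1,\e,\e)\longrightarrow(\lambda,\e,\e).
\]
The second segment is parametrized by $1/\rho\in[0,1/\e]$, so $\Gamma_\e$ is compact. On the first segment, $y(0)\ge F(\lambda_1)$. By Lemma \ref{l:ode} and our assumption, there is $c_0>0$ such that, for all small $\e$, the solutions of \eqref{sys} for $f$ satisfy
\begin{equation}\label{c0}
y(0)\ge c_0\quad\text{for all data in }\Gamma_\e .
\end{equation}
Fix such an $\e$. By continuous dependence, the corresponding solutions $y_j$ for $f_j$ converge to $y$ uniformly on $[0,\lambda]\times\Gamma_\e$. For large $j$ they are uniformly bounded above and bounded away from zero.

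By \eqref{RZ} and Lemma \ref{l:gap} with $D=-Z$, there are $\delta,L>0$, independent of large $j$ and of the data in $\Gamma_\e$, such that for $L<R\le j$
\[
S^\ell\le y_j(u_j)\ \text{in }B_R(x_j)\quad\Longrightarrow\quad S^\ell\le y_j(u_j)-\delta\ \text{in }B_{R-L}(x_j).
\]
At the start of $\Gamma_\e$, the inequality on the left holds with $R=j-1$, by Step 1. Divide $\Gamma_\e$ into finitely many arcs on each of which $y_j$ varies by less than $\delta$, for all large $j$. Passing from one arc to the next, we conclude that for large $j$
\begin{equation}\label{comp}
S^\ell\le y_j(u_j)\quad\text{in }B_{j/2}(x_j),
\end{equation}
where $y_j$ now has data $(\lambda,\e,\e)$.

\textbf{Step 3.} \emph{The comparison is almost an equality.}
In this step $C$ is independent of $\e$ and $j$. Note that $y_j(t)\le\e+C(\lambda-t)$. Let $\mu(r)=\min_{\overline B_r(x_j)}u_j$ and $D=y_j(\mu)-|\mu'|^\ell$. By \eqref{comp} and Lemma \ref{l:min}, $D\ge0$ on $(0,j/2)$. So \eqref{sys} gives $(1/k_j(\mu))'\le1$. As $u_j(x_j)\to\lambda$, it follows that $1/k_j(\mu(r))\le r+2\e$ for large $j$. Now \eqref{mu} and \eqref{sys} yield
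\[
D'\le\nu|\mu'|\Big(\frac{|\mu'|^{\ell-1}}r-k_jy_j^{1/\ell'}\Big)\le\nu y_j\Big(\frac1r-\frac1{r+2\e}\Big)\le\frac{C\e}{r^2}.
\]
For $r\le\sqrt\e$ and large $j$, we have $\lambda-\mu\le C\sqrt\e$, and hence $D\le C\sqrt\e$. Integrating from $\sqrt\e$, and using $r|\mu'|\le a\lambda$, we get
\[
y_j(\mu(r))\le C\sqrt\e+(a\lambda/r)^\ell\qquad\text{for }0<r<j/2 .
\]
By Lemma \ref{l:K},
\[
\int_0^{\mu(r)}f_j(s)s^{-\nu/a}\,ds\le C\mu(r)^{-\ell/a}r^{-\ell}.
\]
So $\mu(r)\to0$ as $r\to\infty$, uniformly in $j$. Taking $r=j/4$ and letting $j\to\infty$, we find $y(0)\le C\sqrt\e$. For small $\e$ this contradicts \eqref{c0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Apply Proposition \ref{p:rad} with $f_j=f$, $u_j=u$, $\lambda_1=\lambda=\sup u$, and a maximizing sequence $x_j$. We obtain a ground state with data $(\lambda,\rho)$. Since $p>0$, it extends to a radial solution in $\R^N$.

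(ii) Put $\alpha=(q+1-\ell)/\ell>0$. Dividing $u$ by $\lambda$ and multiplying distances by $\lambda^\alpha$ replaces $f$ by $f^\lambda(t)=\lambda^{-q}f(\lambda t)$. Since $q>0$, we have $f^\lambda\to ct^q$ as $\lambda\to\infty$.

Suppose that a solution $u$ is unbounded. For $j\ge2$, apply Lemma \ref{l:sel} with $Q=u^\alpha$, $R=1$ and $\tau=1/j$, at a point where $Q\ge j^2$. We obtain points $x_j$ and numbers $\lambda_j\to\infty$ such that $u(x_j)/\lambda_j\to1$, and $u\le\lambda_j$ on the ball of radius $j\lambda_j^{-\alpha}$ about $x_j$. After rescaling, Proposition \ref{p:rad} gives a ground state for $ct^q$. This contradicts Lemma \ref{l:poh}, so $u$ is bounded.

By Lemmas \ref{l:ode} and \ref{l:poh} and the same rescaling, $f$ has no ground state with data $(\lambda_1,\rho)$ when $\lambda_1$ is large. If $u$ is nonconstant, apply Proposition \ref{p:rad} as in (i), but with such a $\lambda_1\ge\sup u$. The resulting ground state has $\rho=0$, and is a radial solution in $\R^N$.
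\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every power $t^q$ satisfies \eqref{H2}, and it satisfies \eqref{H} when $p<m-1$ and $q\le q_*$. Theorems \ref{t1} and \ref{t2} therefore give the nonexistence and the classification. Existence for $q\ge q_*$ follows from Lemma \ref{l:poh}.
\end{proof}

\end{document}
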